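# An elementary proof of the Doney–Savov criterion for right inverses of Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doney and Savov characterised, in terms of the Lévy triplet, the Lévy processes that have a partial right inverse. Their proof rests on ladder processes, Vigon's *équations amicales* and Vigon's integral test for creeping. We give a short proof of the full theorem that uses none of these. It needs only the basic properties of Lévy processes, Doob's inequalities and one application of Itô's formula.

## 1. Introduction

Let $X$ be a real Lévy process with $X_0=0$, Gaussian coefficient $\sigma$ and Lévy measure $\Pi$. A *partial right inverse* (PRI) of $X$ is a right-continuous increasing process $K$ such that $K_x<\infty$ and $X_{K_x}=x$ for all $x$ in a random interval $[0,\zeta)$ of positive length. For $0<x\le1$ put
$$D(x)=\int_0^x\!\!\int_y^1\Pi((-\infty,-s])\,ds\,dy .$$

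**Theorem** (Doney and Savov [2]).

(i) *If $X$ has unbounded variation, it has a PRI if and only if either $\sigma>0$, or $\sigma=0$, $\Pi(\mathbb R^-)=\infty$ and*
$$J=\int_{(0,1]}\frac{x^2}{D(x)^2}\,\Pi(dx)<\infty .$$

(ii) *If $X$ has bounded variation and drift $b$, it has a PRI if and only if $\Pi(\mathbb R^+)<\infty$ and $b>0$.*

**Previous work.** Evans [3] introduced right inverses and treated symmetric processes. Winkel [9] settled the bounded variation case and gave a criterion in terms of potential densities for unbounded variation. The explicit criterion is due to Doney and Savov [2], and theirs is the only proof of it that I know. The later paper of Savov and Winkel [7] assumes that a PRI exists and describes its excursions.

The proof in [2] first obtains a criterion in terms of the two ladder height processes. This uses overshoot laws and renewal bounds for killed subordinators, and a series over all crossings of a level. The criterion is then translated into the triplet through two of Vigon's *équations amicales* and his integral test for creeping [8]. Separate arguments cover $\sigma>0$ and the cases where $\Pi(\mathbb R^+)$ or $\Pi(\mathbb R^-)$ is finite.

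**What is new.** The contribution of this paper is the proof, which is simpler in three ways.

1. It uses no local times, ladder processes, renewal theory or results on creeping. Two short martingale estimates (Lemmas 4 and 5) give the whole link with the triplet.
2. The series over crossings is replaced by a single inequality, which bounds a finite quantity by a constant plus half of itself.
3. One argument proves sufficiency for all processes of unbounded variation, with or without a Gaussian part. One argument gives the necessary condition on the positive jumps in both (i) and (ii).

**Borrowed ideas.** Lemma 1 is Evans's construction. From [2] I take exponential killing at a large rate, the use of a Wald identity for overshoots, and the event "jump over the level and stay above it". Identity (1) is the classical Wiener–Hopf independence. Lemma 4 uses a variant of the Kella–Whitt martingale [5]. Lemma 5 uses Pruitt's truncation argument [6]; related product estimates for renewal functions appear in [4]. Everything needed from these sources is proved below.

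**Facts used without proof.** We use the Lévy–Itô decomposition, the strong Markov property, the compensation formula for jumps, Itô's formula, Doob's inequalities and the law of large numbers. We also use two elementary facts from [1, Chapters I and II].

* *Quasi-left-continuity.* If stopping times $T_n$ increase to $T$, then $X_{T_n}\to X_T$ a.s. on $\{T<\infty\}$.
* *Time reversal.* For fixed $t$, the variables $\sup_{s\le t}X_s-X_t$ and $\sup_{s\le t}(-X_s)$ have the same law.

Throughout, $\xi$ is an exponential time of rate $q$, independent of $X$. Let $\tau$ be a stopping time of $X$. Then $P(\tau=\xi)=0$, and given $\tau<\xi$ and the past up to $\tau$, the pair $(X_{\tau+\cdot}-X_\tau,\ \xi-\tau)$ has the law of $(X,\xi)$. We call this *restarting at $\tau$*.

## 2. Reductions

Let $T_x=\inf\{t\ge0:X_t=x\}$ and $p(x)=P(T_x>\xi)=1-Ee^{-qT_x}$.

**Lemma 1.** *If $X$ has a PRI, even just with positive probability, then $\sup_{x>0}p(x)/x<\infty$ for every $q$. Conversely, if this supremum is finite for some $q$, then almost surely $X$ has a PRI with $K_0=0$.*

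*Proof.* Let $T(x,n)$ be the first time by which $X$ has visited $x,2x,\dots,nx$ in this order. By the strong Markov property,
$$Ee^{-qT(x,n)}=(1-p(x))^n .$$

Suppose $K$ is a PRI. Choose $a,t>0$ with $\eta=P(\zeta>a,\ K_a\le t)>0$. For $0<x\le a$ and $n=\lfloor a/x\rfloor\ge a/(2x)$, we have $T(x,n)\le t$ on this event. Hence $e^{-np(x)}\ge\eta e^{-qt}$, so $p(x)/x$ is bounded on $(0,a]$. For $x>a$ it is at most $1/a$.

Conversely, suppose $p(x)\le Cx$ for $x>0$. For a dyadic rational $r>0$, the stopping times $T(2^{-n},2^nr)$, defined for large $n$, increase to a limit $L_r$. Each exceeds $\xi$ with probability at most $2^nr\,p(2^{-n})\le Cr$, so $P(L_r>\xi)\le Cr$. Since $L_r$ is increasing in $r$, it follows that $L_r\downarrow0$ a.s. as $r\downarrow0$. By quasi-left-continuity, $X_{L_r}=r$ on $\{L_r<\infty\}$. By right-continuity of $X$, the process $K_x=\inf_{r>x}L_r$ is a PRI with $K_0=0$. ∎

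By Lemma 1, if two Lévy processes agree up to a positive random time and one has a PRI, so does the other. Thus **adding or deleting jumps that occur at a finite rate does not affect the existence of a PRI.**

Next we rewrite the condition in (i). For $0<x\le1$ define
$$A(x)=\sigma^2+\int_{[-1,0)}|y|\,(|y|\wedge x)\,\Pi(dy),\qquad V(x)=A(x)+\int_{(0,1]}y\,(y\wedge x)\,\Pi(dy),$$
and let $w(x)=x/A(x)$, with $x/0=\infty$. The functions $A$, $V$, $w$ and $x/V(x)$ are nondecreasing. Consider the condition
$$\int_{(0,1]}w(y)^2\,\Pi(dy)<\infty. \tag{C}$$

**Lemma 2.** *Let $X$ have unbounded variation. Then (C) implies $w(0+)=0$, it is equivalent to the condition in (i), and it is unaffected by changing $\Pi$ by a finite measure.*

*Proof.* If $w(0+)>0$, then $\sigma=0$ and $\int_{[-1,0)}|y|\,\Pi(dy)<\infty$, and (C) gives $\Pi((0,1])<\infty$. Then $X$ would have bounded variation. This proves the first claim.

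If $\sigma>0$, then $w(y)\le y/\sigma^2$ and (C) holds. Let $\sigma=0$. For $a>0$, the integral $\int_0^x(a-y)^+dy$ lies between $\frac12a(a\wedge x)$ and $a(a\wedge x)$. So Fubini's theorem gives
$$\tfrac12A(x)\le D(x)\le A(x)+x\,\Pi((-\infty,-1)).$$
If $\Pi(\mathbb R^-)=\infty$, then $A(x)\ge xA(1)>0$. Hence $D$ and $A$ are comparable, and (C) is equivalent to $J<\infty$. If $\Pi(\mathbb R^-)<\infty$, then $w(0+)>0$ and (C) fails.

Finally, a finite change of $\Pi$ changes $1/w$ by a bounded amount. Under (C) we have $1/w\to\infty$ at $0$, so the new $w$ is asymptotic to the old one at $0$, and (C) persists. ∎

Now delete the jumps of modulus greater than $1$. Then add independent Poisson jumps of sizes $1$ and $-1$, at positive rates chosen to make the mean zero. This affects neither the existence of a PRI, nor the type of variation, nor the conditions in (i) and (ii). So in Sections 3–5 we assume:

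> $X$ is a martingale with jumps in $[-1,1]$, and $A(x)>0$ for $0<x\le1$.

We write $v=EX_1^2=V(1)$.

## 3. Three estimates

Let $S_t=\sup_{s\le t}X_s$ and $R_t=S_t-X_t$. Put
$$F(x)=P(S_\xi\le x),\qquad G(x)=P(R_\xi\le x),\qquad m=ES_\xi=ER_\xi .$$
The two means agree because $EX_\xi=0$. We have $m\ge EX_\xi^+>0$, and Doob's inequality gives $qm^2\le4v$. By time reversal,
$$G(x)=P\Big(\inf_{t\le\xi}X_t\ge-x\Big).$$
So replacing $X$ by $-X$ interchanges $F$ and $G$ and preserves $m$.

For $x>0$ let $\tau_x=\inf\{t:X_t>x\}$, so that $\{\tau_x<\xi\}=\{S_\xi>x\}$ a.s. Define the overshoot by $O_x=X_{\tau_x}-x$ on this event and $O_x=0$ otherwise. Let $\hat\tau_x$ and $\hat O_x$ be the same quantities for $-X$.

**Lemma 3.** *For $x,y>0$,*
$$P(S_\xi\le x,\ R_\xi\le y)=F(x)G(y), \tag{1}$$
$$mF(x)=E(S_\xi\wedge x)+EO_x. \tag{2}$$
*If $f$ is nondecreasing on $\mathbb R$ and vanishes on $(-\infty,0]$, then*
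$$\frac{F(x)}q\int_{[3x,1]}G(y/3)f(y/3)\,\Pi(dy)\ \le\ Ef(O_x)\ \le\ \frac{F(x)}q\int_{(0,1]}G(y)f(y)\,\Pi(dy). \tag{3}$$

*Proof.* At time $\tau_x$ the process is at its supremum. Restarting there shows that, given $S_\xi>x$, the pair $(S_\xi-X_{\tau_x},R_\xi)$ has the unconditional law of $(S_\xi,R_\xi)$. So $R_\xi$ is independent of the event $\{S_\xi>x\}$, which is (1). Taking expectations in
$$S_\xi=S_\xi\wedge x+O_x+(S_\xi-X_{\tau_x})\mathbf 1_{\{S_\xi>x\}}$$
gives $m=E(S_\xi\wedge x)+EO_x+m(1-F(x))$, which is (2).

A positive overshoot is produced by a jump, so the compensation formula gives
$$\begin{aligned}
Ef(O_x)&=E\sum_{t:\,\Delta X_t>0}e^{-qt}\,\mathbf 1_{\{S_{t-}\le x\}}\,f(X_{t-}+\Delta X_t-x)\\
&=\frac1q\int_{(0,1]}E\big[f\big(y-R_\xi-(x-S_\xi)\big);\ S_\xi\le x\big]\,\Pi(dy).
\end{aligned}$$
On $\{S_\xi\le x\}$, the value of $f$ in the last line is at most $f(y)\mathbf 1_{\{R_\xi\le y\}}$. If $y\ge3x$, it is at least $f(y/3)\mathbf 1_{\{R_\xi\le y/3\}}$. Now apply (1). ∎

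**Lemma 4.** *For $0<x\le1$ we have $G(x)\le9\,qm\,w(x)$.*

*Proof.* Let $\phi(r)=e^{-r/x}-1+r/x$. On $[0,\infty)$ it is convex, with $\phi(0)=0$ and $0\le\phi'\le1/x$. Itô's formula for $R=S-X$ reads
$$\begin{aligned}
\phi(R_t)={}&\int_0^t\phi'(R_{s-})\,dS_s-\int_0^t\phi'(R_{s-})\,dX_s+\frac{\sigma^2}{2x^2}\int_0^te^{-R_s/x}\,ds\\
&+\sum_{s\le t}\big[\phi(R_s)-\phi(R_{s-})-\phi'(R_{s-})\Delta R_s\big].
\end{aligned}$$
The first integral is nonnegative, the second has mean zero, and every term of the sum is nonnegative. When $\Delta X_s=y<0$ we have $\Delta R_s=|y|$, and the corresponding term equals $e^{-R_{s-}/x}\phi(|y|)$. Keeping only these terms of the sum and compensating, we get
$$\frac{ER_t}x\ge E\phi(R_t)\ge\kappa\int_0^tEe^{-R_s/x}\,ds,\qquad\text{where }\ \kappa=\frac{\sigma^2}{2x^2}+\int_{[-1,0)}\phi(|y|)\,\Pi(dy).$$
Since $e^{-u}-1+u\ge\frac13u(u\wedge1)$ for $u\ge0$, we have $\kappa\ge A(x)/(3x^2)$. Integrating against $qe^{-qt}dt$ gives
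$$\frac mx\ge\frac\kappa q\,Ee^{-R_\xi/x}\ge\frac{A(x)}{3qx^2}\cdot\frac{G(x)}e .$$
As $3e<9$, the lemma follows. ∎

**Lemma 5.** *For each $q$ there is $c>0$ such that $F(x)G(2x)\ge c\,x^2/V(x)$ for $0<x\le1$.*

*Proof.* Let $t=x^2/(16V(x))$. Write $X=X'+X''$, where $X''$ is the compensated sum of the jumps of modulus greater than $x$. Then
$$E|X_t|\le\big(E|X_t'|^2\big)^{1/2}+E|X_t''|\le\sqrt{tV(x)}+\frac{2tV(x)}x=\frac{3x}8 .$$
By Doob's maximal inequality, $\sup_{s\le t}|X_s|\le x$ with probability at least $\frac12$. If this happens and $\xi\le t$, then $S_\xi\le x$ and $R_\xi\le2x$. So (1) gives $F(x)G(2x)\ge\frac12(1-e^{-qt})$. Since $t\le1/(16v)$, this is at least a constant multiple of $t$. ∎

## 4. Sufficiency in (i)

Let $X$ have unbounded variation and satisfy (C).

**Step 1: the choice of $q$.** As $q\to\infty$, we have $G(x)\to1$ for each $x>0$, because $R_t\to0$ as $t\downarrow0$. Lemma 4 then gives $\liminf qm\ge1/(9w(x))$ for each $x\in(0,1]$. Since $w(0+)=0$, it follows that $qm\to\infty$. Consider
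$$\alpha=\int_{(0,1]}\frac{y\,G(y)}{qm}\,\Pi(dy),\qquad\beta=\int_{(0,1]}\frac{G(y)^2}q\,\Pi(dy).$$
Both integrands tend to $0$ pointwise as $q\to\infty$. By Lemma 4 they are bounded, respectively, by
$$9y\,w(y)\le9v\,w(y)^2\qquad\text{and}\qquad81\,qm^2\,w(y)^2\le324\,v\,w(y)^2 .$$
By (C) and dominated convergence, we can fix $q$ so that $\alpha\le\frac12$ and $\beta\le\frac14$.

Now (2), together with (3) for $f(y)=y^+$, gives $mF(x)\le x+\alpha\,mF(x)$. Hence
$$F(x)\le2x/m\qquad(x>0). \tag{4}$$

**Step 2: hitting a small interval.** For $\delta>0$ and $x\in\mathbb R$ let
$$T_x^\delta=\inf\{t\ge0:|X_t-x|<\delta\},\qquad p_\delta(x)=P(T_x^\delta>\xi),\qquad\rho=\sup_{x>0}\frac{p_\delta(x)}x .$$
Since $p_\delta$ vanishes on $(-\delta,\delta)$, we have $\rho\le1/\delta<\infty$. We show that $\rho\le5/m$ for every $\delta$.

Let $y>0$ and restart at $\hat\tau_y$. At that time the target $-y$ lies at distance $\hat O_y$ above the process. Also $E\hat O_y\le mG(y)$, by (2) applied to $-X$. Therefore
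$$p_\delta(-y)\le G(y)+Ep_\delta(\hat O_y)\le G(y)+\rho\,E\hat O_y\le(1+\rho m)\,G(y).$$

Now let $x>0$ and restart at $\tau_x$. Use the last bound, then (3) with $f=G\,\mathbf 1_{(0,\infty)}$, then (4):
$$p_\delta(x)\le F(x)+Ep_\delta(-O_x)\le F(x)\big[1+(1+\rho m)\beta\big]\le\frac{2x}m\Big[1+\frac{1+\rho m}4\Big].$$
Dividing by $x$ and taking the supremum gives
$$\rho m\le\tfrac52+\tfrac12\,\rho m .$$
Since $\rho$ is finite, $\rho m\le5$.

**Step 3: hitting a point.** As $\delta\downarrow0$, the times $T_x^\delta$ increase to a limit $T\le T_x$. By quasi-left-continuity, $X_T=x$ on $\{T<\infty\}$, so $T=T_x$ a.s. Hence
$$p(x)=\lim_{\delta\downarrow0}p_\delta(x)\le5x/m\qquad(x>0),$$
and $X$ has a PRI by Lemma 1. ∎

## 5. Necessity of the conditions on the jumps

Suppose $X$ has a PRI; it may have either type of variation. Take $q=1$. Below, $c$ and $C$ denote positive finite constants that may change from line to line.

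**Step 1: bounds on $F$ and $G$.** By Lemma 1, $p(x)\le Cx$ for $x>0$. If $S_\xi\le x$, then the level $2x$ is not visited by time $\xi$, so $F(x)\le p(2x)$. For $x\le1$, (2) gives $mF(x)\ge x\,E(S_\xi\wedge1)$. Thus
$$cx\le F(x)\le Cx\qquad(0<x\le1). \tag{5}$$
Apply Lemma 5 with $x=y/12$. The upper bound in (5) and the monotonicity of $V$ give
$$G(y/6)\ge c\,y/V(y)\qquad(0<y\le1). \tag{6}$$

**Step 2: jumping over a level.** Let $x\in(0,\frac13)$ be a continuity point of $F$. Then $P(T_x\le\xi<\tau_x)\le P(S_\xi=x)=0$, so a.s. $X$ does not visit $x$ before $\tau_x$.

Consequently $T_x>\xi$ whenever $O_x>0$ and the process restarted at $\tau_x$ stays at or above $-O_x/2$ until the exponential time. By (3) with $f(y)=G(y/2)\mathbf 1_{\{y>0\}}$, and by (5),
$$Cx\ \ge\ p(x)\ \ge\ E\big[G(O_x/2);\,O_x>0\big]\ \ge\ cx\int_{[3x,1]}G(y/6)^2\,\Pi(dy).$$
Divide by $x$, let $x\downarrow0$ through continuity points of $F$, and use (6). We obtain
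$$\int_{(0,1]}\frac{y^2}{V(y)^2}\,\Pi(dy)<\infty. \tag{7}$$

**Step 3: consequences of (7).** If $X$ has bounded variation, then $V(y)\le y\int|z|\,\Pi(dz)\le Cy$. So (7) gives $\Pi(\mathbb R^+)<\infty$.

If $X$ has unbounded variation, then $x/V(x)\to0$ as $x\downarrow0$. Write
$$1-\frac{A(x)}{V(x)}=\int_{(0,1]}\frac{y\,(y\wedge x)}{V(x)}\,\Pi(dy).$$
The integrand tends to $0$ as $x\downarrow0$. It is at most $y^2/V(y)$: for $y\le x$ because $V$ is nondecreasing, and for $y\ge x$ because $x/V(x)$ is nondecreasing. This bound is integrable by (7), since $V\le v$. So $A(x)/V(x)\to1$ by dominated convergence, and (7) yields (C). Together with Section 4 and Lemma 2, this proves (i). ∎

## 6. End of the proof of (ii)

Let $X$ be any Lévy process of bounded variation with drift $b$. By Section 5, the condition $\Pi(\mathbb R^+)<\infty$ is necessary for a PRI, so assume it. We may then delete all the positive jumps. This leaves $X_t=bt-N_t$, where $N$ is a driftless subordinator.

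If $b\le0$, then $X\le0$ and there is no PRI.

If $b>0$, delete also the jumps of $N$ larger than $\varepsilon$, with $\varepsilon$ so small that the remaining subordinator has mean less than $b$ at time $1$. Then $X_t\to\infty$ by the law of large numbers. Since $X$ has no positive jumps, $K_x=\inf\{t:X_t>x\}$ is a right inverse. This completes the proof of the theorem. ∎

## References

[1] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[2] R. Doney and M. Savov, Right inverses of Lévy processes, *Ann. Probab.* 38 (2010), 1390–1400.

[3] S. N. Evans, Right inverses of Lévy processes and stationary stopped local times, *Probab. Theory Related Fields* 118 (2000), 37–48.

[4] T. Grzywny, First exit times from a bounded interval for Lévy processes, arXiv:1911.05022.

[5] O. Kella and W. Whitt, Useful martingales for stochastic storage processes with Lévy input, *J. Appl. Probab.* 29 (1992), 396–403.

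[6] W. E. Pruitt, The growth of random walks and Lévy processes, *Ann. Probab.* 9 (1981), 948–956.

[7] M. Savov and M. Winkel, Right inverses of Lévy processes: the excursion measure in the general case, *Electron. Commun. Probab.* 15 (2010), 572–584.

[8] V. Vigon, Votre Lévy rampe-t-il?, *J. London Math. Soc.* (2) 65 (2002), 243–256.

[9] M. Winkel, Right inverses of nonsymmetric Lévy processes, *Ann. Probab.* 30 (2002), 382–415.
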